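\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate,mathrsfs}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathscr{H}^{n-1}}
\newcommand{\Per}{\operatorname{Per}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of Serrin's theorem in rough domains]{A short proof of Serrin's theorem in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli and Zhang proved that Serrin's symmetry theorem holds, in distributional form, for bounded indecomposable sets of finite perimeter whose reduced boundary satisfies an upper density bound. Their proof rests on a Pohozaev-type identity and on a sharp gradient estimate, which comes from a fine analysis of the Green function.

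We give a short proof of the full theorem that needs neither ingredient. Fatou's lemma and conservation of mass identify the limit of the flux of the solution through its low level sets. A single integral identity then forces the set to be a ball. The same argument covers slit domains.
\end{abstract}

\maketitle

\section{Introduction}

Serrin's problem asks for which bounded domains $\Omega\subset\R^n$ one can solve
\begin{equation}\label{serrin}
\Delta u=-1\ \text{ in }\Omega,\qquad u=0\ \text{ and }\ \partial_\nu u=\mathbf c\ \text{ on }\partial\Omega,
\end{equation}
where $\nu$ is the inner unit normal and $\mathbf c>0$ is a constant. If $u$ is extended by zero, the Neumann condition becomes the singular part of its distributional Laplacian. The problem therefore makes sense for every set of finite perimeter, with the reduced boundary $\partial^*\Omega$ in place of $\partial\Omega$:
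\begin{equation}\label{weak}
u\in W^{1,2}(\R^n),\qquad u=0\ \text{ a.e. in }\R^n\setminus\Omega,\qquad
\Delta u=\mathbf c\,\Hn|_{\partial^*\Omega}-\mathbf 1_\Omega\,dx .
\end{equation}

\subsection{Serrin's Theorem}
Serrin \cite{S1971} showed by moving planes that balls are the only $C^2$ domains in which \eqref{serrin} is solvable. Weinberger \cite{W1971} reached the same conclusion from Pohozaev's identity and the maximum principle for $P=|\nabla u|^2+\frac2n u$.

In smooth domains, integration by parts can replace this maximum principle. This was done by Payne and Schaefer \cite{PS1989} and, in a different way, by Brandolini, Nitsch, Salani, and Trombetti \cite{BNST2008}. Magnanini and Poggesi \cite{MP2020} condensed the argument into an identity that expresses
\begin{equation}\label{deficit}
\int_\Omega u\,\Bigl|D^2u+\frac1n\mathrm{Id}\Bigr|^2\,dx
\end{equation}
as a boundary integral; see also Feldman \cite{F2018}.

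\subsection{Serrin's Theorem in rough domains}
Vogel \cite{V1992} treated $C^1$ domains when the boundary conditions are attained uniformly, and Prajapat \cite{P1998} allowed one corner or cusp. The case of weak solutions in Lipschitz domains was raised in \cite[Question 7.1]{HLL}. Figalli and Zhang \cite{FZ2025} settled it by proving Theorem~\ref{main thm} below.

Their proof follows Weinberger's scheme. They first obtain the Pohozaev identity from difference quotients along dilations. They then construct the Green function of $\Omega$, show by means of packing measures that harmonic measure has a bounded density with respect to $\Hn|_{\partial^*\Omega}$, and identify the blow-ups of the Green function. A second argument with difference quotients gives $|\nabla u|\le\mathbf c$, after which the maximum principle applies to $P$.

Two other proofs are available when $\Omega$ is Lipschitz. Dong and Zhang \cite{DZ2025} run Weinberger's argument on the sets $\{u>t\}$, using their Green functions and estimates for nontangential maximal functions. Domingo-Pasarin and Ros-Oton \cite{DR2026} prove that the boundary is smooth, so that Serrin's original result applies. An anisotropic version, under stronger assumptions on $\partial^*\Omega$, is proved in \cite{FZ2026}, again through a Green function. Finally, Zhang \cite{Z2026} proves rigidity for planar Smirnov domains, and shows in every dimension $n\ge2$ that assumption \eqref{density} below cannot be dropped.

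\subsection{Main result}
Our purpose is to give a short proof of the following statement. Sets of finite perimeter are identified when they differ by a null set, and $\Omega$ always has positive measure.

\begin{thm}[{\cite[Theorem 1.3]{FZ2025}}]\label{main thm}
Let $\Omega\subset\R^n$ be bounded, indecomposable, and of finite perimeter. Suppose that there is $A>0$ such that
\begin{equation}\label{density}
\Hn(B_r(x)\cap\partial^*\Omega)\le Ar^{n-1}\qquad\text{for $\Hn$-a.e. }x\in\partial^*\Omega\text{ and all }r\in(0,1).
\end{equation}
Then \eqref{weak} has a solution if and only if $\Omega$ is a ball $B_R(x_0)$ with $R=n\mathbf c$. In that case
\begin{equation}\label{sol}
u(x)=\frac{(R^2-|x-x_0|^2)_+}{2n}.
\end{equation}
\end{thm}

To describe the proof, take $\mathbf c=1$. For a suitable truncation $w_r$ of $u$, integration by parts inside $\{u>0\}$ gives
\begin{equation}\label{intro identity}
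2\int w_r\Bigl|D^2u+\frac1n\mathrm{Id}\Bigr|^2dx=\int\nabla u\cdot\Bigl(\nabla u+\frac xn\Bigr)\,\sigma_r\,dx,
\qquad \sigma_r:=\frac{|\nabla u|^2}{r}\,\mathbf 1_{\{r<u<2r\}} .
\end{equation}
The weight $\sigma_r$ is the flux of $\nabla u$ through $\{u=t\}$, averaged over $t\in(r,2r)$, and its mass is at most $|\Omega|$. By Fatou's lemma, the region where $u$ is close to one of its blow-ups on $\partial^*\Omega$ already carries, in the limit, the mass $\Hn(\partial^*\Omega)=|\Omega|$. Hence no flux is left for the remaining region, however irregular it may be. Since $\nabla u$ is bounded, the right-hand side of \eqref{intro identity} tends to $\int_{\partial^*\Omega}(1+\frac1n x\cdot\nu)\,d\Hn$, which is zero.

\begin{rem}
The proof uses De Giorgi's structure theorem and elementary properties of harmonic functions. It involves no Green function, harmonic measure, or free boundary regularity. Neither the bound $|\nabla u|\le\mathbf c$ nor a separate Pohozaev identity is needed. Assumption \eqref{density} serves only to make $u$ Lipschitz.
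\end{rem}

\begin{rem}
Several ingredients come from earlier work. Lemma~\ref{basic}, on the Lipschitz bound and the blow-up of $u$, is essentially part of \cite[Lemma 2.1]{FZ2025} (see \cite[Lemma 2.1]{FZ2026} for the convergence of the gradients), and its use of spherical means goes back to \cite{AC1981}. We include a complete proof. Formula \eqref{intro identity} is a truncated variant of the identities for \eqref{deficit} in \cite{PS1989,MP2020}, and exhaustion by level sets was used for this problem in \cite{DZ2025}.

The new step is Proposition~\ref{flux}, which passes to the limit in \eqref{intro identity}. Dong and Zhang \cite{DZ2025} observed that a purely integral proof would require $L^3$ convergence of $|\nabla u|$ along level sets, and that this was unclear even in Lipschitz domains. Proposition~\ref{flux} provides an averaged substitute. It is obtained from two standard devices of measure theory: averaging over balls, and upgrading a lower bound to a limit when the total masses converge.
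\end{rem}

Section~\ref{sec:prelim} contains the basic properties of $u$, and Section~\ref{sec:proof} the proof of Theorem~\ref{main thm}. In Section~\ref{sec:slit} we adapt the argument to slit domains.

\section{Preliminary results}\label{sec:prelim}

Let $\Omega$ be a bounded set of finite perimeter, and write
$$
\mu:=\Hn|_{\partial^*\Omega},\qquad \Per(\Omega):=\mu(\R^n).
$$
Indecomposability means that $\Per(\Omega)=\Per(E)+\Per(\Omega\setminus E)$, for a set of finite perimeter $E\subset\Omega$, is possible only when $|E|=0$ or $|\Omega\setminus E|=0$.

We use De Giorgi's theorem in the following form \cite[Theorems 15.5 and 15.9]{M2012}. First, $D\mathbf 1_\Omega=\nu\mu$, where $\nu_x$ is the measure-theoretic inner unit normal. In particular,
\begin{equation}\label{gauss}
\int x\cdot\nu_x\,d\mu(x)=-n|\Omega| .
\end{equation}
Second, set $\Omega_{x,r}:=(\Omega-x)/r$, $\mu_{x,r}(E):=r^{1-n}\mu(x+rE)$, and $H_x:=\{z:\nu_x\cdot z>0\}$. Then, for every $x\in\partial^*\Omega$,
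\begin{equation}\label{degiorgi}
\mathbf 1_{\Omega_{x,r}}\to\mathbf 1_{H_x}\ \text{ in }L^1_{\rm loc}(\R^n),\qquad
\mu_{x,r}\overset{*}{\rightharpoonup}\Hn|_{\partial H_x}\qquad\text{as }r\to0 .
\end{equation}

Assumption \eqref{density} implies that, for some constant $C$,
\begin{equation}\label{growth}
\mu(B_r(y))+|\Omega\cap B_r(y)|\le Cr^{n-1}\qquad\text{for all }y\in\R^n,\ r>0 .
\end{equation}
Indeed, if $r<1/2$ and $\mu(B_r(y))>0$, then $B_r(y)\subset B_{2r}(x)$ for some $x$ at which \eqref{density} holds. For $r\ge1/2$ it suffices that both measures are finite. Condition \eqref{growth} is preserved by dilations. So, replacing $\Omega$ by $\Omega/\mathbf c$ and $u$ by $\mathbf c^{-2}u(\mathbf c\,\cdot)$, \emph{we assume in all proofs that $\mathbf c=1$}. Testing \eqref{weak} with a function equal to $1$ on a large ball then gives
\begin{equation}\label{mass}
\mu(\R^n)=|\Omega| .
\end{equation}

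\begin{lem}\label{basic}
Assume \eqref{growth}, and let $u$ solve \eqref{weak} with $\mathbf c=1$. Then, after changing $u$ on a null set:
\begin{enumerate}
\item[(1)] $u$ is nonnegative and Lipschitz in $\R^n$. The open set $U:=\{u>0\}$ is bounded, $|U\setminus\Omega|=0$, and $u$ is a smooth solution of $\Delta u=-1$ in $U$.
\item[(2)] For $x\in\partial^*\Omega$, let $u_{x,r}(z):=u(x+rz)/r$. As $r\to0$,
$$
u_{x,r}(z)\to(\nu_x\cdot z)_+\ \text{ for all }z\in\R^n,\qquad \nabla u_{x,r}(z)\to\nu_x\ \text{ for all }z\in H_x .
$$
\end{enumerate}
\end{lem}

\begin{proof}
Denote by $m_rv(y)$ the mean of a function $v$ over $B_r(y)$. If $v$ is a mollification of $u$, then \eqref{weak} and \eqref{growth} give
$$
\biggl|\frac{d}{ds}\int_{\partial B_1}v(y+s\theta)\,d\Hn(\theta)\biggr|
=\biggl|\frac1{s^{n-1}}\int_{B_s(y)}\Delta v\,dx\biggr|\le C .
$$
Hence $|v-m_rv|\le C_1r$, with $C_1$ independent of the mollification. In the limit,
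\begin{equation}\label{mean}
|u(y)-m_ru(y)|\le C_1r\qquad\text{for all }r>0
\end{equation}
at almost every $y$. The continuous functions $m_ru$ are therefore uniformly Cauchy as $r\to0$. Their limit is a continuous representative of $u$, for which \eqref{mean} holds everywhere.

The open set $\{u\ne0\}$ is contained in $\Omega$ up to a null set. Thus it is bounded, $\mu=|D\mathbf 1_\Omega|$ vanishes on it, and $u$ is a smooth solution of $\Delta u=-1$ there. By the minimum principle, $u\ge0$.

Given $y\in U$, let $x$ be a nearest point of $\partial U$ and put $d=|x-y|$. Since $u\ge0$ and $u(x)=0$, two applications of \eqref{mean} give
$$
u(y)\le m_du(y)+C_1d\le2^nm_{2d}u(x)+C_1d\le C_2d .
$$
The function $h=u+\frac1{2n}|\cdot-y|^2$ is harmonic and nonnegative in $B_d(y)$, so
$$
|\nabla u(y)|=|\nabla h(y)|\le \frac nd\,h(y)\le nC_2 .
$$
As $u$ is continuous and vanishes outside $U$, this proves (1).

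Let now $x\in\partial^*\Omega$. Then $u(x)=0$, because $x\in\operatorname{spt}\mu$ and $\mu(U)=0$. So the functions $u_{x,r}$ are equi-Lipschitz and vanish at the origin. They also vanish a.e. outside $\Omega_{x,r}$ and satisfy
\begin{equation}\label{rescaled}
\Delta u_{x,r}=\mu_{x,r}-r\mathbf 1_{\Omega_{x,r}}\,dz .
\end{equation}
By \eqref{degiorgi}, any subsequential limit $v$ vanishes outside $H_x$ and solves $\Delta v=\Hn|_{\partial H_x}$. Then $v-(\nu_x\cdot z)_+$ is harmonic in $\R^n$ and zero on a half-space, hence zero everywhere. Thus $u_{x,r}\to(\nu_x\cdot z)_+$ locally uniformly. In particular, any ball compactly contained in $H_x$ lies in $\{u_{x,r}>0\}$ for small $r$. There the functions $u_{x,r}+\frac r{2n}|z|^2$ are harmonic, so their gradients converge too. This proves (2).
\end{proof}

\section{Proof of Theorem~\ref{main thm}}\label{sec:proof}

Let $u$ and $U$ be as in Lemma~\ref{basic}. For $r>0$, define $\phi_r\in C^{1,1}(\R)$ by
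$$
\phi_r(0)=\phi_r'(0)=0,\qquad \phi_r''=\frac1r\mathbf 1_{(r,2r)},
$$
and set $w_r:=\phi_r(u)$. Then $0\le\phi_r'\le1$, the function $w_r\ge0$ is of class $C^{1,1}$ with compact support in $U$, and $w_r\to u$ as $r\to0$. By the chain rule, almost everywhere in $U$,
\begin{equation}\label{Delta w}
\Delta w_r=\sigma_r-\phi_r'(u),\qquad\text{where}\quad \sigma_r:=\frac{|\nabla u|^2}{r}\,\mathbf 1_{\{r<u<2r\}} .
\end{equation}
The next result says that, when measured against $\sigma_r$, the gradient of $u$ attains the boundary value $\nu$.

\begin{prop}\label{flux}
We have $|\Omega\setminus U|=0$, and for every continuous $F:\R^n\times\R^n\to\R$,
\begin{equation}\label{flux limit}
\lim_{r\to0}\int_U F(y,\nabla u(y))\,\sigma_r(y)\,dy=\int F(x,\nu_x)\,d\mu(x).
\end{equation}
\end{prop}

\begin{proof}
Write $g_r(y):=F(y,\nabla u(y))\,\sigma_r(y)$, extended by zero outside $U$. We first show that
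\begin{equation}\label{lower}
\liminf_{r\to0}\int g_r\,dy\ge\int F(x,\nu_x)\,d\mu(x)\qquad\text{whenever }F\ge0 .
\end{equation}
For $x\in\partial^*\Omega$, let
$$
I_r(x):=\int_{B_{2r}(x)}\frac{g_r(y)}{\mu(B_{2r}(y))}\,dy=\int_{B_2}\frac{r\,g_r(x+rz)}{\mu_{x,r}(B_2(z))}\,dz .
$$
The denominators are positive, since the open ball $B_{2r}(y)$ contains $x\in\operatorname{spt}\mu$. By Tonelli's theorem,
\begin{equation}\label{tonelli}
\int I_r\,d\mu=\int_{\{y\,:\,\mu(B_{2r}(y))>0\}}g_r\,dy\le\int g_r\,dy .
\end{equation}
Fix $x\in\partial^*\Omega$ and $z\in B_2$ with $t:=\nu_x\cdot z\in(1,2)$. By Lemma~\ref{basic}(2), we have $r<u(x+rz)<2r$ for small $r$, and $\nabla u(x+rz)\to\nu_x$. Hence
$$
r\,g_r(x+rz)\to F(x,\nu_x).
$$
Moreover, \eqref{degiorgi} gives
$$
\limsup_{r\to0}\mu_{x,r}(B_2(z))\le\Hn\bigl(\partial H_x\cap\overline{B_2(z)}\bigr)=:a(t).
$$
Here $a(t)$ is the area of an $(n-1)$-dimensional disc of radius $\sqrt{4-t^2}$, so it is also the area of the slice of $B_2$ at height $t$. By Fatou's lemma,
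$$
\liminf_{r\to0}I_r(x)\ge F(x,\nu_x)\int_{B_2\cap\{\nu_x\cdot z>1\}}\frac{dz}{a(\nu_x\cdot z)}
=F(x,\nu_x)\int_1^2\frac{a(t)}{a(t)}\,dt=F(x,\nu_x).
$$
A second application of Fatou's lemma, in \eqref{tonelli}, proves \eqref{lower}.

Next, integrating \eqref{Delta w} gives $\int\sigma_r\,dy=\int_U\phi_r'(u)\,dy\le|U|$. Together with \eqref{mass} and the case $F=1$ of \eqref{lower}, this yields
$$
|\Omega|=\mu(\R^n)\le\liminf_{r\to0}\int\sigma_r\,dy\le\limsup_{r\to0}\int\sigma_r\,dy\le|U|\le|\Omega| .
$$
Therefore $|\Omega\setminus U|=0$, and \eqref{flux limit} holds for constant $F$.

Finally, $\Omega$, $U$, and $\nabla u$ are bounded, so only the values of $F$ on a fixed compact set matter. We may thus assume $|F|\le M$ for a constant $M$. Applying \eqref{lower} to $M+F$ and to $M-F$, and subtracting the contribution of $M$, we obtain \eqref{flux limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
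If $\Omega=B_R(x_0)$ with $R=n\mathbf c$, the divergence theorem shows that \eqref{sol} solves \eqref{weak}. Conversely, let $u$ solve \eqref{weak} with $\mathbf c=1$, and define in $U$
$$
X(y):=\nabla u(y)+\frac yn,\qquad f:=\nabla u\cdot X .
$$
The components of $\nabla u$ and of $X$ are harmonic, and $\operatorname{div}X=0$. Since $D^2u=DX-\frac1n\mathrm{Id}$, it follows that
$$
\Delta f=2\,D^2u:DX=2|DX|^2,\qquad
\int_U\phi_r'(u)f\,dy=\int_U\nabla w_r\cdot X\,dy=0 .
$$
As $w_r$ has compact support in $U$, these identities and \eqref{Delta w} give
$$
2\int_Uw_r|DX|^2\,dy=\int_Uf\,\Delta w_r\,dy=\int_Uf\,\sigma_r\,dy ,
$$
which is \eqref{intro identity}. We let $r\to0$, using Fatou's lemma on the left and Proposition~\ref{flux} with $F(y,\xi)=|\xi|^2+\frac1n\,y\cdot\xi$ on the right. By \eqref{gauss} and \eqref{mass},
\begin{equation}\label{zero}
2\int_Uu\,|DX|^2\,dy\le\int\Bigl(1+\frac{x\cdot\nu_x}{n}\Bigr)d\mu(x)=\mu(\R^n)-|\Omega|=0 .
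\end{equation}
Thus $D^2u=-\frac1n\mathrm{Id}$ in $U$.

On each connected component $V$ of $U$ we then have $u=(R^2-|y-x_0|^2)/(2n)$, for some $x_0$ and $R>0$ depending on $V$. Since $u>0$ in $V$ and $u=0$ on $\partial V$, necessarily $V=B_R(x_0)$. Integrating \eqref{Delta w} over $V$ shows that $\int_V\sigma_r\,dy\to|V|$. Hence Proposition~\ref{flux} with $F(y,\xi)=(|\xi|-1)^2$ gives
$$
\Bigl(\frac Rn-1\Bigr)^2|V|=\lim_{r\to0}\int_V(|\nabla u|-1)^2\sigma_r\,dy=0,
$$
that is, $R=n$.

So $U$, which agrees with $\Omega$ up to a null set, is a union of finitely many disjoint balls $V_1,\dots,V_k$ of radius $n$. Each satisfies $\Per(V_i)=|V_i|$. By the subadditivity of the perimeter and \eqref{mass},
$$
\Per(\Omega)\le\Per(V_1)+\Per(\Omega\setminus V_1)\le\sum_{i=1}^k\Per(V_i)=|\Omega|=\Per(\Omega).
$$
Indecomposability forces $k=1$, and the theorem follows.
\end{proof}

\section{Extension to slit domains}\label{sec:slit}

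The argument also gives the result for slit domains in \cite[Theorem 4.1]{FZ2025}. We make explicit the boundedness of $\Omega$, which is used in the proof given there.

\begin{thm}\label{main thm 2}
Let $n\ge2$, let $\Omega\subset\R^n$ be bounded, indecomposable, and of finite perimeter, and let $\Sigma$ be an $(n-1)$-rectifiable subset of the interior of $\Omega$. Suppose that \eqref{density} holds with $\partial^*\Omega\cup\Sigma$ in place of $\partial^*\Omega$. Let $u\in W^{1,2}(\R^n)$ vanish a.e. outside $\Omega$ and satisfy
$$
\Delta u=\mathbf c\,\Hn|_{\partial^*\Omega}+2\mathbf c\,\Hn|_\Sigma-\mathbf 1_\Omega\,dx .
$$
Assume also that, for $\Hn$-a.e. $x\in\Sigma$, with $\nu_x$ a unit normal to $\Sigma$ at $x$,
\begin{equation}\label{two sided}
\frac{u(x+rz)}{r}\to\mathbf c\,|\nu_x\cdot z|\qquad\text{as }r\to0 .
\end{equation}
Then $\Omega$ is a ball of radius $R=n\mathbf c$, and \eqref{sol} holds.
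\end{thm}

\begin{proof}
Take $\mathbf c=1$ and now let $\mu:=\Hn|_{\partial^*\Omega}+2\Hn|_\Sigma$. By the equation, $\mu$ is a Radon measure, and its support is bounded. So \eqref{growth}, \eqref{mass}, and \eqref{rescaled} hold as before, and $u$ is continuous. By \eqref{two sided}, $u$ vanishes $\Hn$-a.e. on $\Sigma$. Hence we still have $\mu(\{u\ne0\})=0$, and the proof of Lemma~\ref{basic}(1) is unchanged.

The set $\Sigma$ has finite $\Hn$-measure and is disjoint from $\partial^*\Omega$. It therefore has zero $(n-1)$-dimensional density at $\Hn$-a.e. point of $\partial^*\Omega$ (see \cite[Chapter 6]{M2012}). At such points, \eqref{degiorgi} and Lemma~\ref{basic}(2) remain valid.

At $\Hn$-a.e. $x\in\Sigma$, the convergence in \eqref{two sided} is locally uniform, because $u$ is Lipschitz. As in Lemma~\ref{basic}(2), it follows that $\nabla u_{x,r}\to\pm\nu_x$ in $\{\pm\nu_x\cdot z>0\}$, while \eqref{rescaled} gives $\mu_{x,r}\overset{*}{\rightharpoonup}2\Hn|_{\nu_x^\perp}$. In the integral defining $I_r(x)$, both caps $B_2\cap\{\pm\nu_x\cdot z>1\}$ now contribute, with $2a$ in place of $a$. Thus, for $F\ge0$,
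$$
\liminf_{r\to0}I_r(x)\ge\tfrac12\bigl(F(x,\nu_x)+F(x,-\nu_x)\bigr).
$$
The rest of the proof of Proposition~\ref{flux} applies, and the limit in \eqref{flux limit} becomes
$$
\int_{\partial^*\Omega}F(x,\nu_x)\,d\Hn+\int_\Sigma\bigl(F(x,\nu_x)+F(x,-\nu_x)\bigr)\,d\Hn .
$$
For $F(y,\xi)=|\xi|^2+\frac1n\,y\cdot\xi$, the odd terms cancel on $\Sigma$, so the limit is again $\mu(\R^n)-|\Omega|=0$, as in \eqref{zero}. We conclude as before that $U$ agrees with $\Omega$ up to a null set and consists of finitely many disjoint balls of radius $n$, on each of which $u$ has the form \eqref{sol}. Two of the bounding spheres share at most one point. Since $n\ge2$, the perimeters of the balls add up, and indecomposability leaves only one ball.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC1981} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981), 105--144.

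\bibitem{BNST2008} B. Brandolini, C. Nitsch, P. Salani, and C. Trombetti, \emph{Serrin-type overdetermined problems: an alternative proof}, Arch. Ration. Mech. Anal. \textbf{190} (2008), 267--280.

\bibitem{DR2026} J. Domingo-Pasarin and X. Ros-Oton, \emph{Regularity of Lipschitz free boundaries for weak solutions of Alt--Caffarelli type problems}, arXiv:2601.20493.

\bibitem{DZ2025} H. Dong and Y. R.-Y. Zhang, \emph{Serrin's overdetermined theorem within Lipschitz domains}, arXiv:2509.05155.

\bibitem{F2018} W. M. Feldman, \emph{Stability of Serrin's problem and dynamic stability of a model for contact angle motion}, SIAM J. Math. Anal. \textbf{50} (2018), 3303--3326.

\bibitem{FZ2025} A. Figalli and Y. R.-Y. Zhang, \emph{Serrin's overdetermined problem in rough domains}, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1726; arXiv:2407.02293.

\bibitem{FZ2026} A. Figalli and Y. R.-Y. Zhang, \emph{An anisotropic Serrin's problem in general domains}, arXiv:2603.06119.

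\bibitem{HLL} Y. Huang, Q. Li, and Q. Li, \emph{Concentration breaking on two optimization problems}, arXiv:2303.07565.

\bibitem{M2012} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Studies in Advanced Mathematics 135, Cambridge University Press, 2012.

\bibitem{MP2020} R. Magnanini and G. Poggesi, \emph{Serrin's problem and Alexandrov's Soap Bubble Theorem: enhanced stability via integral identities}, Indiana Univ. Math. J. \textbf{69} (2020), 1181--1205.

\bibitem{PS1989} L. E. Payne and P. W. Schaefer, \emph{Duality theorems in some overdetermined boundary value problems}, Math. Methods Appl. Sci. \textbf{11} (1989), 805--819.

\bibitem{P1998} J. Prajapat, \emph{Serrin's result for domains with a corner or cusp}, Duke Math. J. \textbf{91} (1998), 29--31.

\bibitem{S1971} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

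\bibitem{V1992} A. L. Vogel, \emph{Symmetry and regularity for general regions having a solution to certain overdetermined boundary value problems}, Atti Sem. Mat. Fis. Univ. Modena \textbf{40} (1992), 443--484.

\bibitem{W1971} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. \textbf{43} (1971), 319--320.

\bibitem{Z2026} Y. R.-Y. Zhang, \emph{Serrin's overdetermined theorem and weak Bernoulli laws without Alt--Caffarelli regularity}, arXiv:2605.02034.

\end{thebibliography}

\end{document}
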